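\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\QHO}{\mathrm{QHO}}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\A}{\mathbf A}

\title{The Quantum Harmonic Oscillator as a Zariski Structure:\\
Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Background}

Solanki, Sustretov and Zilber \cite{SSZ} attach to the quantum harmonic
oscillator a structure $\QHO_N$, an $N$-fold cover $L$ of the projective
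line over an algebraically closed field $\F$ of characteristic $0$. Their
main result has two halves. The first is that $\QHO_N$ is not classical: it
is neither interpretable in an algebraically closed field nor definable in
the theory of compact complex spaces. The second is that it is a complete
irreducible Zariski geometry of dimension $1$. We give a short proof of the
first half in full (Theorem~\ref{thm:nonclassical}). We also give a short
proof that, for even $N$, $\QHO_N$ is a complete irreducible
one-dimensional Zariski structure whose definable sets are constructible
(Theorem~\ref{thm:zariski}).

\emph{The second half, as stated in \cite{SSZ}, says more than this, and in
that form it is false.} It includes presmoothness, and it includes the
addition formula for dimensions on locally closed sets as well as closed
ones. We prove both properties away from the fibres over
$\infty,0,-1,-2,\dots$ (Theorem~\ref{thm:regular}). We then show that both
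fail at a point where the creation operator vanishes, for every complete
topology in which the basic relations are closed
(Proposition~\ref{prop:failure}). The restriction to even $N$ is also
unavoidable (Remark~\ref{rem:odd}).

The first non-classical Zariski curves were built from group extensions by
Hrushovski and Zilber \cite[\S10]{HZ}. The interest of $\QHO_N$ is that it
comes instead from representations of the Heisenberg algebra. In
\cite{SSZ} its non-classicality is proved with Galois cohomology, the
Weil--Ch\^atelet group and Kummer theory, by a method due to Sustretov
\cite{Sus}. Its topology is obtained, following \cite{Zil08}, from normal
forms for the formulas of an auxiliary line bundle $Q_N$. Solanki
\cite{Sol} extends both methods to other algebras.

Two elementary arguments replace this machinery. For non-classicality,
a large circle and its translate by $1$ have the same monodromy, and this
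would make $\sqrt x$ single-valued. This is a topological form of the
degree obstruction in \cite{SSZ,Sus}, and it treats fields and compact
complex spaces together. As in \cite{SSZ}, we quote the theorems of Poizat
and Moosa that identify the definable fields.

For the topology, we declare all positive existential sets closed, so that
completeness holds by definition. One then has to show that no new closed
sets appear on the base, which comes down to inspecting the cycles of a
finite graph. Noetherianity, dimension theory and quantifier elimination
follow from this, with no normal forms and no appeal to categoricity.
Defining closed sets by positive quantifier-free formulas and reading
dimension on the base goes back to \cite[\S10]{HZ}; see also
\cite[\S2]{Zil07}. The criterion on cycles is the usual balance condition
for gain graphs \cite{Zas}. From algebraic geometry we use the completeness
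of the projective line, Krull's principal ideal theorem and the theorem on
the dimension of fibres \cite[I.7--I.9]{Mum}.

Section~2 defines the structure and Section~3 proves that it is not
classical. Section~4 describes its definable sets, and Section~5 deals with
the Zariski axioms. Numbered references to \cite{SSZ} are to the arXiv
version.

\section{The structure $\QHO_N$}

Write $\PP=\F\cup\{\infty\}$, write $\PP^n$ for its $n$-th
\emph{Cartesian} power, and let $\mu_N\subset\F$ be the group of $N$-th
roots of unity. Definable always means definable with parameters.

\begin{definition}\label{def:qho}
A structure $\QHO_N$ consists of the field $\F$, a surjection
$\pi\colon L\to\PP$, an action of $\mu_N$ on $L$ that is free and
transitive on each fibre $L_x=\pi^{-1}(x)$, and a function
\[
\beta\colon\bigcup_{x\in\F}L_x\times L_{x+1}\longrightarrow\F .
\]
We require that some value of $\beta$ on each $L_x\times L_{x+1}$ is a
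square root of $x$, and that
\begin{equation}\label{eq:equiv}
\beta(\gamma e,\delta e')=\gamma\delta^{-1}\beta(e,e')
\qquad(\gamma,\delta\in\mu_N).
\end{equation}
\end{definition}

For example, choose a square root $s(x)$ of each $x\in\F$, and put
$L=\PP\times\mu_N$ and
$\beta((x,\gamma),(x+1,\delta))=\gamma\delta^{-1}s(x)$.

\begin{remark}
This is the structure of \cite[\S2]{SSZ} in different notation. There $L$
is a set of distinguished basis vectors in the line bundle $Q_N$, whose
total space is $\mathcal H=(L\times\F)/\mu_N$. Two ternary relations
$\A^\dagger,\A$ record the creation and annihilation operators, which are
understood to be well-defined linear maps between fibres. Our $\beta$ is
the matrix coefficient given by $\mathbf a^\dagger e=\beta(e,e')e'$. Both
$\A^\dagger(e,e',b)$ and $\A(e',e,b)$ express
\[
\beta(e,e')=b\quad\text{and}\quad b^2=\pi e,
\]
and $\beta$ is recovered from this relation by \eqref{eq:equiv}. One may
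instead take $\A^\dagger$ to be the whole graph of $\beta$, as in
\cite[Lemma~2.1]{SSZ}, or omit some of its finitely many triples over
$x=0$. Neither change affects what follows.
\end{remark}

\begin{remark}\label{rem:odd}
The value $\beta^N$ depends only on $x$. If $N$ is odd, then
$x\mapsto\beta^N/x^{(N-1)/2}$ is a definable square root on $\F^\times$.
Its image pulls back to an infinite and coinfinite definable subset of
$L$. An irreducible one-dimensional Zariski geometry has no such subset,
so the geometric half of the theorem can only concern even $N$.
\end{remark}

\section{Non-definability of $\QHO_N$}

Let $\Aa$ be the structure whose sorts are the reduced compact complex
spaces and whose relations are the analytic subsets of their finite
products. We use the following facts.

\begin{theorem}\label{thm:facts}\leavevmode
\begin{enumerate}
\item {\rm\cite[Theorem~4.15]{Poi}} An infinite field interpretable in an
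algebraically closed field $K$ is definably isomorphic to $K$.
\item {\rm\cite{Moo}} An algebraically closed field of characteristic $0$
definable in a sufficiently saturated elementary extension $\Aa'$ of $\Aa$
is definably isomorphic to $\C(\Aa')$.
\item {\rm\cite{Zil93}} Every set definable in $\Aa$ is a Boolean
combination of analytic sets.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:monodromy}
Let $\F=\C$, $r>0$ and $U=\{x\in\C:|x|>r\}$. There is no topology on
$\pi^{-1}U$ for which $\pi$ is a covering map and both $\beta$ and the
action of $\mu_N$ are continuous.
\end{lemma}

\begin{proof}
Suppose there is one. Let $x(t)$, $0\le t\le1$, run once round the circle
$|x|=r+2$. Lift $x(t)$ and $x(t)+1$ to paths $e(t)$ and $e'(t)$. The two
loops are freely homotopic in $U$, and the covering is principal with
abelian group $\mu_N$. So they have the same monodromy $\gamma\in\mu_N$:
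\[
e(1)=\gamma e(0),\qquad e'(1)=\gamma e'(0).
\]
By \eqref{eq:equiv}, $b(t)=\beta(e(t),e'(t))$ is a closed loop in
$\C^\times$. The continuous function $b(t)^2/x(t)$ takes values in
$\mu_N$, so it is constant. Hence $x(t)$ has even winding number about
$0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nonclassical}
For every $N\ge1$, $\QHO_N$ is neither interpretable in an algebraically
closed field nor definable in an elementary extension of $\Aa$.
\end{theorem}

\begin{proof}
Suppose otherwise. Algebraically closed fields eliminate imaginaries, so
some $\QHO_N$ is definable in such a field $K$, or in an extension $\Aa'$,
which we may take sufficiently saturated. By Theorem~\ref{thm:facts} we
may assume that $\F$ is $K$ or $\C(\Aa')$. A single first-order sentence
says that the given formulas, for some values of their parameters, satisfy
Definition~\ref{def:qho} over this field. It therefore holds in $\C$ or in
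$\Aa$ respectively. In both cases some $\QHO_N$ is definable in $\Aa$ with
$\F$ the usual field $\C$.

Replace $L$ by the graph of $\pi$, so that $\pi$ is a coordinate
projection. The set $L$, the graph of $\beta$ and the graph of each
$\gamma\in\mu_N$ are analytically constructible and have finite fibres
over $\PP$. Thus each is a compact analytic set of dimension one with
finitely many points removed. It follows that $\pi$ is a covering map
outside finitely many fibres. Moreover $\beta$ and the $\gamma$ are
continuous outside finite sets, since a map with closed graph into a
compact space is continuous. For large $r$ this contradicts
Lemma~\ref{lem:monodromy}.
\end{proof}

\section{Definable sets in $\QHO_N$}

From now on $N$ is even. Put $\infty+1=\infty$ and extend $\beta$ by the
value $\infty$ on $L_\infty\times L_\infty$. For every $x\in\PP$, the
values of $\beta$ on $L_x\times L_{x+1}$ are then exactly the $b\in\PP$
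with $b^N=x^{N/2}$.

A \emph{space} is a finite product $M$ of copies of $L$ and $\PP$. If it
has $n$ factors, $k$ of them equal to $L$, then the coordinatewise map
$\pi\colon M\to\PP^n$ is the quotient by the free action of $G=\mu_N^k$.

\subsection{Topology}

\begin{definition}\label{def:closed}
The \emph{atomic conditions} are the Zariski closed conditions on
$\PP$-variables, together with
\[
\pi e=x,\qquad e=\gamma e',\qquad e=c,\qquad \beta(e,e')=b .
\]
Here $\gamma\in\mu_N$ and $c\in L$ are constants, and the last condition
includes $\pi e'=\pi e+1$. A subset of a space is \emph{basic} if it is
defined by an existentially quantified finite conjunction of atomic
conditions. It is \emph{closed} if it is a finite union of basic sets.
\end{definition}

By definition, points and diagonals are closed. Closed sets are preserved
by finite unions and intersections, products, permutations of coordinates,
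passage to fibres and projections. They are also preserved by images and
preimages under maps with closed graph, such as $\pi$ and the elements of
$G$.

To a conjunction with $L$-variables $e_1,\dots,e_k$, free or quantified,
we attach a multigraph on the vertices $0,1,\dots,k$. It has an edge $ij$
for each conjunct $e_i=\gamma e_j$ or $\beta(e_i,e_j)=b$, and an edge $i0$
for each conjunct $e_i=c$.

\begin{lemma}\label{lem:base}
The closed subsets of $\PP^n$ are exactly the Zariski closed ones.
\end{lemma}

\begin{proof}
Quantifiers over $\PP$ preserve Zariski closedness. So it suffices to show
that $\exists e_1\dots\exists e_k\,\phi(e,y)$ is Zariski closed, where
$\phi$ is a conjunction of atomic conditions and $y$ is a tuple of
$\PP$-variables. After adding variables, we may assume that the conjuncts
of the form $\pi e=x$ are precisely $\pi e_i=x_i$ for $1\le i\le k$.

Fix a set-theoretic section $\sigma$ of $\pi$ and put
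$s(x)=\beta(\sigma(x),\sigma(x+1))$. Write $e_i=\alpha_i\sigma(x_i)$ with
unknowns $\alpha_i\in\mu_N$, and put $\alpha_0=1$. Each edge splits into a
Zariski closed condition on $y$ and an equation in the unknowns:
\[
\begin{array}{l|l|l}
\text{conjunct}&\text{condition on }y&\text{equation}\\ \hline
e_i=\gamma e_j & x_i=x_j & \alpha_i/\alpha_j=\gamma\\
e_i=\gamma\sigma(a) & x_i=a & \alpha_i/\alpha_0=\gamma\\
\beta(e_i,e_j)=b & x_j=x_i+1,\ \ b^N=x_i^{N/2} & \alpha_i/\alpha_j=b/s(x_i)
\end{array}
\]
In the last row there is no equation when $b\in\{0,\infty\}$. Let $V$ be
the Zariski closed set given by all the conditions on $y$, including those
already in $\phi$. For $y\in V$ the right-hand sides lie in $\mu_N$.
Solving along a spanning forest shows that the equations have a solution
if and only if every simple cycle $z$ of the graph satisfies:
\begin{quote}
$(*)$ either some $b$ on $z$ is $0$ or $\infty$, or the product of the
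right-hand sides round $z$, with exponents $\pm1$ given by the direction
of travel, equals $1$.
\end{quote}
It remains to see that $(*)$ is Zariski closed in $V$. Its first
alternative is closed, so we may work on the complementary open set
$V_z$. There the product is a constant, times a Laurent monomial in the
$b$'s, times a factor $\prod s(x_i)^{\pm1}$.

This last factor is constant on $V_z$. If $z$ passes through the vertex
$0$, then all the $x_i$ on $z$ are constant on $V$. If $z$ has no
$\beta$-edge, the factor is empty. Otherwise the $x_i$ on $z$ trace a
closed walk in a coset of $\Z$ in $\F$, with steps $0,\pm1$. In
characteristic $0$ such a walk passes from $x$ to $x+1$ as often as from
$x+1$ to $x$, so the terms $s(x)^{\pm1}$ cancel. Thus on $V_z$ condition
$(*)$ is a monomial equation, which is closed.
\end{proof}

\begin{remark}\label{rem:gauge}
Let $C$ be basic, with a chosen defining formula. Call a connected
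component of its graph \emph{floating} if it does not contain $0$. A
coordinate $e_i$ in the component of $0$ has $\pi e_i$ constant on $C$.
Two coordinates in one floating component satisfy $\pi e_j=\pi e_i+m$ on
$C$ for a fixed $m\in\Z$. By \eqref{eq:equiv}, multiplying all the
variables of a floating component by one root of unity preserves the
conjunction. These operations generate a subgroup $H\le G$ that preserves
$C$.
\end{remark}

\begin{proposition}\label{prop:noetherian}
The closed sets form a Noetherian topology on every space. The proper
closed subsets of $L$ are finite.
\end{proposition}

\begin{proof}
For closed $C$ and $1\le j\le|G|$, the set
\[
C^{[j]}=\{y:|C\cap\pi^{-1}y|\ge j\}
=\bigcup_{S\subseteq G,\ |S|=j}\pi\Bigl(\bigcap_{g\in S}gC\Bigr)
\]
is Zariski closed by Lemma~\ref{lem:base}. Along a descending chain of
closed sets, all the $C^{[j]}$ eventually stabilise. Then the sizes of all
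the finite sets $C\cap\pi^{-1}y$ stabilise, and so does the chain. In
particular arbitrary intersections of closed sets are closed.

By Remark~\ref{rem:gauge}, a basic $C\subseteq L$ is finite or
$\mu_N$-invariant. In the second case $C=\pi^{-1}\pi C$, which is finite
or equal to $L$ by Lemma~\ref{lem:base}.
\end{proof}

\subsection{Constructibility}

Define $\dim X$ to be the dimension of the Zariski closure of $\pi X$,
with $\dim\emptyset=-\infty$. Since $\pi$ is continuous,
$\dim X=\dim\overline X$.

\begin{lemma}\label{lem:dim}
If $C$ is closed and irreducible and $D\subsetneq C$ is closed, then
$\dim D<\dim C$. On closed sets, $\dim$ is the Krull dimension.
\end{lemma}

\begin{proof}
The set $\pi C$ is closed and irreducible, so for the first claim it is
enough to show $\pi D\ne\pi C$. Otherwise $C\subseteq\bigcup_{g\in G}gD$,
so $C\subseteq gD\subsetneq gC$ for some $g$. This is impossible because
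$g$ has finite order.

If $W\subseteq\pi C$ is closed and irreducible, then some irreducible
component of $C\cap\pi^{-1}W$ maps onto $W$. So descending chains of
irreducible closed sets lift from $\pi C$ to $C$. Together with the first
claim, this gives the second.
\end{proof}

For $X\subseteq M\times M'$ and $a\in M$, write
$X_a=\{a':(a,a')\in X\}$.

\begin{proposition}\label{prop:fibres}
Let $C\subseteq M\times M'$ be closed and irreducible, let $B$ be its
projection to $M$, and put $d=\dim C-\dim B$. Then $\dim C_a\ge d$ for all
$a\in B$. If $X$ is a nonempty open subset of $C$, then $\dim X_a=d$ for
all $a$ in a nonempty open subset of $B$.
\end{proposition}

\begin{proof}
A Zariski closed subset of $\PP^m$ has dimension at least $j$ exactly when
it projects onto $\PP^I$ for some set $I$ of $j$ coordinates. Hence
\[
\{a:\dim C_a\ge j\}=\bigcup_{|I|=j}\ \bigcap_{y\in\PP^I}
\{a:\exists a'\in C_a\ (\pi a')_I=y\}
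\]
is closed. Let $d_0=\min_{a\in B}\dim C_a$. Then
$B'=\{a:\dim C_a>d_0\}$ is a proper closed subset of the irreducible
closed set $B$, so $\pi B'\ne\pi B$. The fibre of $\pi C$ over
$y\in\pi B\setminus\pi B'$ is the finite union of the sets $\pi(C_a)$ with
$a\in B\cap\pi^{-1}y$, and has dimension $d_0$. The general fibre of
$\pi C\to\pi B$ has dimension $d$, so $d_0=d$. This proves the proposition
for $X=C$.

Apply this case to each irreducible component of $C\setminus X$. By
Lemma~\ref{lem:dim}, such a component either projects to a proper closed
subset of $B$ or has general fibre of dimension less than $d$. So
$\dim(C\setminus X)_a<d=\dim C_a$ on a nonempty open subset of $B$, and
there $\dim X_a=d$.
\end{proof}

\begin{corollary}\label{cor:qe}
The definable subsets of a space are exactly the constructible ones, that
is, the Boolean combinations of closed sets.
\end{corollary}

\begin{proof}
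Closed sets are definable, and the relations of $\QHO_N$ are
constructible. It remains to show that the projection of a constructible
set $X$ is constructible. We use induction on $\dim X$, and may assume $X$
is nonempty and open in an irreducible closed set $C$. By
Proposition~\ref{prop:fibres}, the projection of $X$ contains a nonempty
open set $U\subseteq B$. The part of $X$ not lying over $U$ has smaller
dimension by Lemma~\ref{lem:dim}, so its projection is constructible.
\end{proof}

\section{Zariski Structure}

\begin{definition}\label{def:zariski}
A \emph{Zariski structure} on $L$ consists of a Noetherian topology on
each $L^n$ and a non-negative integer $\dim X$ for each nonempty definable
set $X$, subject to the following axioms.
\begin{enumerate}
\item Points and diagonals are closed. Closed sets are preserved by
products, permutations of coordinates and passage to fibres.
\item Points have dimension $0$, and
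$\dim(X\cup Y)=\max(\dim X,\dim Y)$.
\item A proper closed subset of an irreducible locally closed set has
smaller dimension.
\item If $C$ is closed and irreducible with projection $B$, then
$\dim C=\dim B+\min_{a\in B}\dim C_a$, and the minimum is attained on a
nonempty open subset of $B$.
\end{enumerate}
It is \emph{complete} if projections of closed sets are closed, and
\emph{irreducible} if $L$ is irreducible.
\end{definition}

This is \cite[Definition~6.1]{SSZ}, except that axiom~4 is stated for
closed sets, as in \cite[Definition~1.1]{Sol}, and not for locally closed
ones. As usual, axiom~1 implies that products of irreducible closed sets
are irreducible.

\begin{theorem}\label{thm:zariski}
For even $N$, $\QHO_N$ is a complete irreducible Zariski structure of
dimension $1$, and its definable sets are the constructible sets.
\end{theorem}

\begin{proof}
Completeness, axioms 1 and~2, and $\dim L=1$ hold by definition.
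Proposition~\ref{prop:noetherian} gives Noetherianity and irreducibility.
Lemma~\ref{lem:dim}, applied to closures, gives axiom~3, and
Proposition~\ref{prop:fibres} gives axiom~4. The last assertion is
Corollary~\ref{cor:qe}.
\end{proof}

Two further properties are asserted in \cite[\S6]{SSZ}.
\begin{itemize}
\item[(PS)] If $X,Y$ are closed and irreducible in a space with $n$
factors, every irreducible component $Z$ of $X\cap Y$ has
$\dim Z\ge\dim X+\dim Y-n$.
\item[(AF)] In the notation of Proposition~\ref{prop:fibres}, every
irreducible component $Z$ of a fibre $\{a\}\times C_a$ has $\dim Z\ge d$.
\end{itemize}
The first is presmoothness. The second is equivalent to axiom~4 for
locally closed sets. Indeed it implies that axiom by
Proposition~\ref{prop:fibres}; for the converse, delete from $C$ the
components of the fibre other than $Z$.

\subsection{Presmoothness at regular points}

Call a point of a space \emph{regular} if none of its $L$-coordinates lies
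over $\{\infty,0,-1,-2,\dots\}$.

\begin{theorem}\label{thm:regular}
The inequalities {\rm(PS)} and {\rm(AF)} hold for every component $Z$ that
contains a regular point.
\end{theorem}

\begin{proof}
Put $\beta_0(\gamma e,e)=\gamma$. For $m\ge1$ and $\pi e'=\pi e+m$, put
\[
\beta_m(e,e')=\beta(e,f_1)\,\beta(f_1,f_2)\cdots\beta(f_{m-1},e'),
\qquad f_i\in L_{\pi e+i},
\]
with value $\infty$ over $\infty$. By \eqref{eq:equiv}, $\beta_m$ does not
depend on the $f_i$, and it satisfies \eqref{eq:equiv} itself. Its graph
is closed, as one sees by using the Zariski closure of the graph of
multiplication. Its value is neither $0$ nor $\infty$ when $e$ is regular.

Let $C$ be closed and irreducible, hence basic, and let $H$ be as in
Remark~\ref{rem:gauge}. Define a map $\Phi$ on $C$ whose coordinates are
$\pi$ and the functions $\beta_m(e_i,e_j)$, one for each pair of
coordinates in a common floating component, ordered so that $m\ge0$. Then
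$\Phi$ is $H$-invariant and has closed graph, so $W=\Phi C$ is an
irreducible projective variety. The projection $W\to\pi C$ has finite
fibres, so $\Phi$ preserves the dimension of closed sets.

Let $C^\circ$ be the open subset of $C$ on which none of these $\beta_m$
is $0$ or $\infty$. It contains the regular points of $C$. \emph{The fibre
of $\Phi$ through any $c\in C^\circ$ is $Hc$.} Indeed, a point of that
fibre is $gc$ for some $g\in G$. By \eqref{eq:equiv}, $g$ is constant on
each floating component. It is trivial on the component of $0$, because a
coordinate with finitely many values on the irreducible set $C$ is
constant.

Now let $V$ be Zariski closed, and let $W_V$ be the part of $W$ over $V$.
\emph{If a component $Z$ of $C\cap\pi^{-1}V$ meets $C^\circ$, then
$\Phi Z$ is a component of $W_V$.} To see this, choose
$c\in Z\cap C^\circ$ lying on no other component, and a component
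$W'\supseteq\Phi Z$ of $W_V$. Some component $Z'$ of $\Phi^{-1}W'$ maps
onto $W'$. It meets the fibre $Hc$, so after translating by $H$ we may
assume $c\in Z'$. Then $Z'\subseteq Z$, whence $\Phi Z=W'$.

For (PS), take $C=X\times Y$ and let $V$ be the diagonal of
$\PP^n\times\PP^n$. The set $C\cap\pi^{-1}V$ is the disjoint union, over
$g\in G$, of its intersections with the graphs of $g$. The piece for $g=1$
is a copy of $X\cap Y$. Since $V$ is locally given by $n$ equations, all
components of $W_V$ have dimension at least $\dim X+\dim Y-n$.

For (AF), take $V=\{\pi a\}\times\pi M'$. The set $C\cap\pi^{-1}V$ is a
finite disjoint union of fibres of $C$, including the one over $a$. Here
$W_V$ is a fibre of $W\to\pi B$, so its components have dimension at least
$\dim W-\dim\pi B=d$.
\end{proof}

\subsection{Failure of presmoothness}

The example below rests on the fact that $\beta$ behaves like $\sqrt x$,
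which ramifies at $0$, while $\mu_N$ acts freely on both $L_0$ and $L_1$.
Put
\[
R=\{(e,e',v)\in L^3:\ \beta(e,e')=\pi v,\ \ \pi e=(\pi v)^2\}.
\]
This is the relation $\A^\dagger$, with its last argument lifted to $L$
and the finitely many points at infinity added.

\begin{proposition}\label{prop:failure}
Let $N$ be even. Consider any complete irreducible one-dimensional Zariski
structure on $L$ in which $R$, the graphs of the elements of $\mu_N$, and
the preimages under $\pi$ of Zariski closed sets are closed. Then both
{\rm(PS)} and {\rm(AF)} fail in powers of $L$.
\end{proposition}

\begin{proof}
We use two consequences of completeness. Multiplying a coordinate by a
root of unity is a homeomorphism. Also, if a closed set projects onto an
irreducible closed set, then so does one of its components.

The set $R$ projects onto $L$ by its last coordinate. Choose a component
$Z$ that does so too, and a point $p=(e_0,e_0',v_0)\in Z$ with
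$\pi v_0=0$. Put $X=Z\times Z$ and
\[
E=\{(e,e',v;\,f,f',w)\in X:\ \pi w=-\pi v\}.
\]
\emph{The point $(p,p)$ is isolated in $E$.} Indeed, on $E$ we have
$\pi f=\pi e$ and $\pi f'=\pi e'$. So $E$ is the disjoint union of the
finitely many closed pieces $(f,f')=(\gamma e,\delta e')$, each of which
is therefore open in $E$. The piece $\gamma=\delta=1$ contains $(p,p)$,
and on it
\[
\pi v=\beta(e,e')=\beta(f,f')=\pi w=-\pi v .
\]
Hence $\pi v\in\{0,\infty\}$ and this piece is finite, which proves the
claim.

Choose a component $T$ of $\{(v,w):\pi w=-\pi v\}$ that projects onto the
first coordinate. After multiplying $w$ by a root of unity, we may assume
$(v_0,v_0)\in T$. Let $Y\subseteq L^6$ be given by $(v,w)\in T$, so that
$Y$ is $L^4\times T$ up to the order of coordinates. By axiom~3, a product
of $j$ infinite irreducible closed sets has dimension at least $j$. Thus
\[
\dim X+\dim Y-6\ \ge\ 2+5-6=1 .
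\]
But $(p,p)\in X\cap Y\subseteq E$, so $\{(p,p)\}$ is a component of
$X\cap Y$ of dimension $0$. Hence (PS) fails.

Next consider the subset of $L\times X$, with new coordinate $u$, on which
$(\pi u,\pi v,\pi w)$ lies in the Zariski closure of the relation
$\pi u=\pi v+\pi w$. It projects onto $X$, and so does one of its
components $C$. After multiplying $u$ by a root of unity, we may assume
$(v_0,p,p)\in C$. We have $\dim C\ge\dim X\ge2$, so $d\ge1$ for the
projection to the coordinate $u$. But $(p,p)\in C_{v_0}\subseteq E$, so
this fibre has an isolated point. Hence (AF) fails.
\end{proof}

In particular \cite[Corollary~6.1]{SSZ} does not hold as stated, and the
regularity hypothesis cannot be dropped from Theorem~\ref{thm:regular}.

\begin{remark}
The line bundle $Q_N$ was not needed above, but it behaves in the same
way. The set $\mathcal H^k\times\F^m$ is the quotient of
$L^k\times\F^{k+m}$, an open subset of a space, by a finite group of
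homeomorphisms. Give it the quotient topology. Its closed, constructible
and definable sets correspond to the invariant such sets upstairs. Its
irreducible closed sets correspond to orbits of irreducible closed sets,
whose dimension they inherit. So Noetherianity, Corollary~\ref{cor:qe} and
Theorem~\ref{thm:regular} pass to $Q_N$. Presmoothness again fails: $L$ is
closed in $\mathcal H$, and $E$ is the intersection of $X$ with a
hypersurface of $\mathcal H^6$.
\end{remark}

\end{document}
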